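# Ramification in higher dimension: wild fixed points in codimension one

Claude

*Autonomous unpublished manuscript*

Let $Y\to X$ be a Galois covering of curves with group $G$. Its wild ramification is recorded by one effective divisor $D_\sigma$ on $Y$ for each $\sigma\ne1$, whose multiplicities are the ramification jumps of $\sigma$. The Grothendieck–Ogg–Shafarevich formula expresses Euler–Poincaré characteristics through the degrees of these divisors. In higher dimension an automorphism of order $p$ can have fixed components of any codimension, and they contribute terms that are invisible at the generic points of the branch locus.

Deligne [De] proposed to compute these terms from ramification along curves. Zhukov [Zh] began a systematic study of this idea, with the aim of expressing the ramification data of a covering through classical jumps. Much has been done since.

* Laumon [La] treated surfaces without fierce ramification.
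* Kato [Ka1] removed the exceptional points of rank one sheaves on surfaces by blowing up. Abbes and Saito [AS] expect the same in every rank and dimension.
* Kato and Saito [KS], and Saito [Sa], proved general formulas for the Euler–Poincaré characteristic. Their local terms are localized intersection numbers and total dimensions of vanishing cycles, respectively.
* H. Kato [HK] showed that ramification along all curves determines this characteristic, and Hu [Hu] recovered the conductors of Abbes and Saito from curves.

We show that, after enlarging the covering, the one-dimensional picture holds in every dimension. The setting is as follows:

* $k$ is an algebraically closed field of characteristic $p>0$;
* $X$ is a projective variety over $k$, or an integral flat projective scheme over a complete discrete valuation ring of mixed characteristic with residue field $k$;
* $L/K$ is any finite Galois extension of the function field of $X$.

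The main result (Theorem 4.1) gives a Galois extension $L'/K$ containing $L$ and a regular projective model $Y$ of $L'$ with a normal crossing boundary $D$. On this model **the logarithmic fixed scheme of every $\sigma\neq1$ in $G=\operatorname{Gal}(L'/K)$ is a divisor $D_\sigma$.** No restriction is placed on $p$, on the dimension or on the group.

Over $k$ it follows that, for $U=(Y\smallsetminus D)/G$ and every representation $M$ of $G$,
$$
\chi_c(U,M)-\dim M\cdot\chi_c(U)=\frac1{|G|}\sum_{\sigma\ne1}\bigl(\operatorname{tr}(\sigma|M)-\dim M\bigr)\int_Y c\bigl(T_Y(-\log D)\bigr)\frac{D_\sigma}{1+D_\sigma}.
$$
Only ramification in codimension one enters. In Theorem 9.2 we express the same number, and also the Swan conductor of the cohomology of a variety over a local field, as a sum of products of ramification jumps of curves.

The proof uses de Jong's equivariant towers of nodal curves [dJ] and Temkin's stable modification theorem [Te1]. Two further steps control the fixed schemes. First, one round of marking removes all unmarked isolated wild fixed points from the smooth parts of the fibres, because a wild automorphism of $\mathbb P^1$ has only one fixed point (section 6). Second, we adjoin approximate $p$-power roots to the base, so that the displacement in the base absorbs the non-monomial part of the displacement in the fibre (section 7). Extracting such roots to simplify wild ramification is an idea of Epp [Ep], also used in [Te2].

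Resolution of singularities, for which proofs have recently been announced (see [JS]), is not used.

## 1. Terminology, notation, preliminary facts

### General notation

The base $B$ is either $\operatorname{Spec}k$ (the *geometric case*) or the spectrum of a complete discrete valuation ring of mixed characteristic with residue field $k$ (the *arithmetic case*). A *$B$-variety* is an integral scheme, flat and projective over $B$. All its closed points have residue field $k$.

Groups are finite and act over $B$. A *$p$-element* is an element whose order is a power of $p$. An action is *free* if all its inertia groups are trivial.

Let $\sigma$ be a non-trivial $p$-element acting on a discrete valuation ring, trivially on the residue field $k$. Its *jump* is $h(\sigma)=v(\sigma\pi/\pi-1)$, where $\pi$ is a uniformizer. For a fixed point $e$ on a smooth curve we write $h_e(\sigma)$.

### Toroidal pairs

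A *toroidal pair* $(Y,D)$ is a log regular scheme in the étale topology, with boundary $D$ [Ka2, Ni]. We put $Y^\circ=Y\smallsetminus D$. A *monomial* is an étale local regular function that is invertible off $D$. In particular, units are monomials.

Let $M_y$ be the monoid of monomials at $y$ modulo units. The *strata* are the connected components of the loci where $M_y^{\rm gp}$ has constant rank. They are regular. We use the following standard facts.

* The zero set of a monomial is a union of strata.
* Each local branch of the closure of a stratum is defined by a prime ideal generated by monomials. This branch is again toroidal, and its monomials lift to monomials.

A *toroidal modification* is a composite of normalized blowings up of ideals generated by monomials. It does not change $Y^\circ$, and it maps strata onto strata.

**1.1 Lemma.** *Let $G$ act on a toroidal pair $(Y,D)$, and let finitely many monomials be given on étale $Y$-schemes of finite type. There is an equivariant toroidal modification with the following properties.*

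1. *It is regular, its boundary has simple normal crossings, and every boundary component is equal to or disjoint from each of its translates.*
2. *At each point the given monomials are totally ordered by divisibility.*

**Proof.** Property 1 is obtained by functorial toroidal resolution and barycentric subdivision ([Ni], [ILO, Exp. VIII]). On the resulting model the given monomials vanish to some bounded order $b$ along the boundary components. Blow up the product of all ideals $\mathcal O(-E)+\mathcal O(-E')$, where $E,E'$ are effective boundary divisors with coefficients at most $b$. Then normalize and resolve again. ∎

### The logarithmic fixed ideal

An action on $(Y,D)$ is *strict* if the stabilizer of each closed point $y$ acts trivially on $M_y$. For a strict action let $I_Y(\sigma)$ be the ideal which is trivial off the fixed locus of $\sigma$, and which at a fixed point $y$ is
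$$
I_Y(\sigma)_y=\bigl(\sigma f/f-1\ :\ f\text{ a monomial at }y\bigr).
$$
It is coherent, since it is locally generated by the ideal of the fixed scheme and by the elements $\sigma f/f-1$ for $f$ in a chart. It defines the logarithmic fixed scheme of [KS].

If $Y'\to Y$ is equivariant and maps $Y'^\circ$ to $Y^\circ$, then $I_Y(\sigma)\mathcal O_{Y'}\subset I_{Y'}(\sigma)$. For a toroidal modification strictness is preserved and equality holds, because the new functions are generated by quotients of old monomials.

Let $\sigma$ act non-trivially. We call $\sigma$ *divisorial* on $Y$ if $I_Y(\sigma)$ becomes locally generated by one monomial on some equivariant toroidal modification.

**1.2 Lemma.**

1. *We have $I_Y(\sigma^i)\subset I_Y(\sigma)$.*
2. *If $\sigma$ is a $p$-element, then in characteristic $p$ the zero set of $I_Y(\sigma)$ is the fixed locus of $\sigma$.*
3. *If $\sigma$ is divisorial, this zero set is a union of strata of characteristic $p$. It is empty unless $\sigma$ acts as a $p$-element.*

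**Proof.** The ideal $I_Y(\sigma)$ is $\sigma$-stable, which gives 1.

At a fixed closed point, the value of $\sigma f/f$ is a root of unity whose order divides that of $\sigma$. This gives 2.

For 3 we may pass to a regular model on which the ideal is monomial. At the generic point of a component of its zero set, $\sigma$ acts trivially on the residue field and $\sigma\pi/\pi\equiv1$. Thus $\sigma$ lies in the wild inertia group of that point. ∎

## 2. Questions

Let $X$ be a $B$-variety with function field $K$, and let $L/K$ be a finite Galois extension. A *divisorial model* of $L$ is a regular $B$-variety $Y$ with function field $L$, together with a simple normal crossing divisor $D$, such that $\operatorname{Gal}(L/K)$ acts strictly on $(Y,D)$ and freely on $Y^\circ$, and $I_Y(\sigma)$ is invertible for all $\sigma\ne1$.

**2.1 Question** *(elimination of exceptional points).* Does $L$ have a divisorial model over $X$?

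**2.2 Question** *(elimination after enlarging the covering).* Does some finite Galois extension of $K$ containing $L$ have such a model?

**2.3 Question** *(reduction to curves).* Can Euler–Poincaré characteristics and Swan conductors be written explicitly in terms of ramification jumps of curves?

*2.3.1 Remark.* Principalization of ideals does not answer the first two questions. When one blows up a centre that is not monomial, new monomials appear, and $I(\sigma)$ is no longer the pullback of the old ideal.

We answer Questions 2.2 and 2.3. For the study of a given representation nothing is lost by enlarging $L$. We do not settle Question 2.1. Nor do we prove the expectation of Abbes and Saito, which concerns regular models of $K$; our quotient $Y/G$ may be singular.

## 3. Towers of curves

A *pointed nodal curve* $(C,\Sigma)\to S$ is a flat projective family of nodal curves together with a closed subscheme $\Sigma$ of its smooth locus, finite and étale over $S$. Nodes and marked points of the fibres are called *special*. An action has *no inversions* if no element fixing a node interchanges its two branches.

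Suppose that $S$ is toroidal and that $C$ is smooth over $S^\circ$. Then $C$ is toroidal, its boundary being the union of $\Sigma$ and the preimage of the boundary of $S$ [ILO, Exp. VI]. At a closed point we choose a *relative coordinate* $z$ as follows:

* at a marked point, $z$ is an equation of $\Sigma$;
* at a node $xy=a$, where $a$ is a monomial of $S$, we take $z=x$;
* at any other point, $z$ is a unit such that $z-1$ is a parameter of the fibre.

A strict action on $S$ which lifts to $C$ without inversions is strict on $C$. Indeed, at a node $x$ and $y$ are the only indecomposable elements of the monoid that do not come from $S$.

**3.1 Lemma.** *In this situation, at a fixed closed point of $\sigma$,*
$$I_C(\sigma)=I_S(\sigma)\mathcal O_C+(\sigma z/z-1).$$
*If $S'\to S$ is an equivariant morphism of strict toroidal pairs and $C'=C\times_SS'$, then*
$$I_{C'}(\sigma)=I_{S'}(\sigma)\mathcal O_{C'}+I_C(\sigma)\mathcal O_{C'}.$$

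**Proof.** Modulo the right-hand side of the first formula, $\sigma f/f\equiv1$ holds for $z$ and for the monomials of $S$. At a node it then holds for $y=a/x$ too. Hence $\sigma$ is congruent to the identity on the completed local ring, and the congruence holds for units. These elements generate the group of monomials.

The second formula follows because $z$ remains a relative coordinate on $C'$. ∎

A *$G$-tower* is a sequence of toroidal $B$-varieties
$$Y_n\to Y_{n-1}\to\dots\to Y_0$$
with compatible actions of $G$. Here $Y_0$ is normal and finite over $B$; in the arithmetic case its boundary is the closed point. Each $Y_j\to Y_{j-1}$ is a pointed nodal curve without inversions, smooth over $Y_{j-1}^\circ$, with geometrically connected fibres. The action on each $Y_j$ is therefore strict.

### Stable modification

Let $\Gamma$ act on a morphism of $B$-varieties $C\to S$ whose generic fibre is a smooth geometrically connected curve. A *base extension* is an equivariant morphism $S'\to S$, where $S'$ is a normal $B$-variety whose function field $k(S')$ is a finite Galois extension of $k(S)^\Gamma$ containing $k(S)$. We then replace $\Gamma$ by the Galois group of $k(C)k(S')$ over $k(C)^\Gamma$.

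We use the following form of [Te1, Theorems 1.1, 1.2, 1.5 and Corollary 1.6], applied after flattening.

**3.2 Theorem** (Temkin). *Let $\Sigma_\eta$ be a $\Gamma$-stable finite étale subscheme of the generic fibre. There are a base extension $S'$, an equivariant pointed nodal curve $(C',\Sigma')\to S'$, and an equivariant morphism $C'\to C\times_SS'$ which identifies the generic fibres together with their marked points.*

We always enlarge $S'$ so that $\Sigma'$ is a union of sections.

If $C$ is already nodal, the preimage in $C'$ of a closed point $c$ is a point or a tree of smooth rational curves. Such a tree meets the rest of the fibre in one node for each branch at $c$. This is the usual description of a morphism between nodal models, and it can be checked after base change to a discrete valuation ring.

## 4. Main theorem

**4.1 Theorem.** *Let $X$ be a $B$-variety with function field $K$, let $U_0\subset X$ be a dense open subset, and let $L/K$ be a finite Galois extension. There exist a finite Galois extension $L'/K$ containing $L$, with group $G$, a regular $B$-variety $Y$ over $X$ with function field $L'$, and a simple normal crossing divisor $D\subset Y$, with the following properties.*

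1. *$G$ acts strictly on $(Y,D)$ and freely on $V=Y\smallsetminus D$. The quotient $U=V/G$ is an open subscheme of $U_0$.*
2. *For every $\sigma\neq1$ we have $I_Y(\sigma)=\mathcal O_Y(-D_\sigma)$, with $D_\sigma$ an effective divisor supported on $D$.*
3. *$Y$ is an equivariant toroidal modification of the top of a $G$-tower, and it has property 1 of Lemma 1.1.*

*In particular, the answer to Question 2.2 is affirmative.*

Theorem 4.1 is proved in sections 5–8. The multiplicity of $D_\sigma$ along a component $E$ is the logarithmic ramification number of $\sigma$ in the lower numbering at the discrete valuation $v_E$. By Lemma 1.2, $D_\sigma=0$ unless $\sigma$ is a $p$-element.

**4.1.1 Corollary.** *A non-trivial $p$-element of $G$ which fixes a closed point of $Y$ fixes pointwise a component of $D$ through that point.*

**Proof.** Apply Lemma 1.2(2). ∎

This may be compared with the theorem of Hübner and Temkin [HT] that a non-empty wild locus contains a divisorial point.

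**4.1.2 Corollary.** *Let $A$ be a complete discrete valuation ring with residue field $k$, and let $\gamma:\operatorname{Spec}A\to Y$ send the generic point to $V$. Suppose that a $p$-element $\sigma\ne1$ acts on $A$, trivially on $k$ and compatibly with $\gamma$. Then $h(\sigma)\le(D_\sigma.\gamma)$. Equality holds if $(E.\gamma)$ is prime to $p$ for some component $E$ of $D$.*

**Proof.** The number $(D_\sigma.\gamma)$ is the minimum of $v(\gamma^*(\sigma f/f-1))$ over all monomials $f$. Write $\gamma^*f=\pi^mu$ with $u$ a unit. Since $v(\sigma u/u-1)>h(\sigma)$, the valuation in question is at least $h(\sigma)$. It equals $h(\sigma)$ if $p\nmid m$. ∎

No point of $Y$ and no tangency is excluded in this statement.

The form of the theorem suited to induction is the following.

**4.2 Proposition.** *Let $\Gamma$ act faithfully on a $B$-variety $W$ of relative dimension $n$, and let $\mathcal Z$ be a finite family of constructible subsets of $W$. There exist a finite Galois extension $L'$ of $k(W)^\Gamma$ containing $k(W)$, with group $G$, a $G$-tower with $k(Y_n)=L'$, and an equivariant morphism $Y_n\to W$ inducing the inclusion of fields, such that:*

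*(a) $G$ acts freely on $Y_n^\circ$, and $Y_n^\circ\to W$ is quasi-finite;*

*(b) the preimage of each member of $\mathcal Z$ is a union of strata;*

*(c) every $\sigma\ne1$ is divisorial on $Y_n$.*

**Proof of Theorem 4.1, assuming Proposition 4.2.** We may assume that $U_0$ is normal. Take for $W$ the normalization of $X$ in $L$, and let $\mathcal Z$ consist of the preimage of $X\smallsetminus U_0$. Then $Y_n^\circ/G\to U_0$ is quasi-finite and birational, hence an open immersion. By (c) and Lemma 1.1, a suitable toroidal modification of $Y_n$ has all the required properties. ∎

## 5. Curves with prescribed jets

A lifting of a regular curve to a wild covering is in general singular [Zh]. For this reason a purely inseparable extension appears in the equivariant theorems of [dJ]. We avoid it by choosing curves with a constant jet at the branch locus, so that the principle of sufficient jet order applies.

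**5.1 Proposition.** *Let $W$ be normal, of relative dimension $n\ge1$, with a faithful action of $\Gamma$. Every proper closed subset of $W$ is contained in a $\Gamma$-stable proper closed subset $Z$ with the following property. There are algebraically independent invariant functions $h_1,\dots,h_{n-1}$, regular off $Z$, such that, if $K_1$ is the algebraic closure of $k(B)(h_1,\dots,h_{n-1})$ in $k(W)$, then:*

* *the normal projective curve of $k(W)/K_1$ is smooth and geometrically connected;*
* *its closed points with centre in $Z$ are separable over $K_1$.*

**Proof.** This is clear in the arithmetic case, and also when $n=1$. So we consider the geometric case with $n\geq2$.

Put $X=W/\Gamma$. Choose an ample effective Cartier divisor $\Delta=\operatorname{div}(d)$ containing the singular locus, the branch locus and the image of the given subset. Let $Z$ be its preimage.

Choose a primitive element of $k(W)/k(X)$ whose minimal polynomial $P$ has coefficients regular at the generic points of $\Delta$. There is a dense open subset $\Delta'\subset\Delta_{\rm red}$ near which the following holds: $X$ is smooth, $\Delta_{\rm red}$ is smooth with local equation $t$, the coefficients of $P$ are regular, and the discriminant of $P$ is a unit times $t^e$. The integer $e$ is bounded.

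Let $k'\supset k$ be a field and $x\in\Delta'$. Consider a formal curve $\gamma:\mathcal O_{X,x}\to k'[[t]]$ with $t\mapsto t$. By Hensel's lemma, the induced covering $k'((t))[T]/(\gamma P)$ depends only on $\gamma$ modulo $t^{2e+1}$.

Take $m>2e$ such that $m\Delta$ is very ample. Let $s_1,\dots,s_{n-1}$ be general sections of $\mathcal O(m\Delta)$, and put $h_i=s_i/d^m$. The sections generate first order jets on $X\smallsetminus\Delta$, and the $(n-1)\times n$ matrices of non-maximal rank have codimension 2. Hence the critical locus of $h=(h_i)$ has dimension at most $n-2$. So the generic fibre of $h$ is smooth, and so is its preimage in $W\smallsetminus Z$.

The closure of the generic fibre is the curve $s_i=a_id^m$ over the field $k(a)=k(a_1,\dots,a_{n-1})$. It meets $\Delta$ in the finite set $\Delta\cap\{s_1=\dots=s_{n-1}=0\}$. This set lies in $\Delta'$, and $t,s_1,\dots,s_{n-1}$ are local parameters at each of its points.

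At such a point our curve agrees modulo $t^m$ with the constant curve $s_i=0$. The two induced coverings are therefore isomorphic. The covering of the constant curve is defined over $k$, so the completed local rings of the normalization have the form $k(a)[[\pi]]$. The corresponding points are thus smooth and rational. ∎

## 6. Fixed points in the fibres

Let $(C,\Sigma)\to S$ be an equivariant pointed nodal curve with smooth geometrically connected generic fibre. We assume that the group acts freely on the unmarked part of the generic fibre. A *refinement* of $C$ is a curve obtained by marking more points and applying Theorem 3.2.

**6.1 Proposition.** *Some refinement has no inversions and satisfies the following condition.*

**(N)** *If a $p$-element fixes a non-special closed point, it fixes pointwise the component of the fibre through that point.*

**Proof.** We begin with a remark on marking. Let $f$ be a function on an affine open subset of $C$ whose zero scheme is flat over $S$ at a point $c$. Mark the zeros of $f$ on the generic fibre, together with their conjugates. By flatness, after any base extension every point above $c$ lies in the image of a marked section.

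We need these zeros to be separable. This can be arranged by replacing $f$ with $f+gf'$, where $g$ is any prescribed non-zero local function on $S$. Indeed, in the geometric case first choose $f'$ so that the relative differential of $f+gf'$ is non-zero. Then add a general constant of $k$ to $f'$.

*Step 1: removing inversions.* Let $J$ be the ideal of the relative singular locus. At a node $xy=a$ we have $J=(x,y)$. Cover the singular locus by finitely many affine open sets carrying functions $f\in J$ which at each node have the form $\alpha x+\beta y$, with $\alpha,\beta$ units. We make their zeros separable, taking $g\in J^2$, and mark them.

After base extension, call a marked section $\tau$ through a node $c$ *central* if $\tau^*x$ and $\tau^*y$ generate the same ideal. Equivalently, $(\tau^*J)^2=(a)$. So this notion is intrinsic, and it is preserved by the stabilizer of $c$. By construction there is a central section through every node.

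In the refinement the preimage of $c$ is a tree, and it contains a chain joining the two branches. All central sections leave this chain at the same component. Indeed, after base change to a discrete valuation ring they all satisfy $v(x)=v(a)/2$. Hence the stabilizer of $c$ fixes a vertex of the dual tree.

For a tree above a smooth point, the stabilizer fixes the vertex given by the original branch. An automorphism of a tree which fixes a vertex inverts no edge. Thus the refinement has no inversions. The same argument shows that further refinements have none either.

*Step 2: condition (N).* Now assume that $C$ has no inversions. Let $\Phi$ be the set of non-special points of characteristic $p$ which are isolated fixed points of some element acting on a fibre. It is constructible, has finite fibres over $S$, and does not dominate $S$.

Consider an irreducible locally closed subset of $\Phi$. Near its generic point choose a function vanishing on this subset but not identically on the fibre. Its zero scheme is flat over $S$ at that point, hence along a dense open part of the subset. By noetherian induction, finitely many such functions suffice for all of $\Phi$. Make their zeros separable, taking $g$ to vanish on the image of $\Phi$, and mark them.

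Let $C'$ be the refinement. Suppose that a $p$-element $\sigma$ fixes a non-special closed point $c'$ and acts non-trivially on the component $E$ through $c'$.

Suppose first that $E$ is not contracted in $C$. Since $c'$ is not a node, its image in the base change of $C$ is a smooth point whose only preimage is $c'$. This image is marked or lies above $\Phi$. So a marked section passes through $c'$, a contradiction.

Suppose now that $E$ is contracted. Then $E\simeq\mathbb P^1$ lies in a tree above a fixed point. Since there are no inversions, $\sigma$ preserves each branch at that point. It therefore fixes the node of $E$ leading towards a given branch. But a non-trivial $p$-element of $\mathrm{PGL}_2(k)$ has exactly one fixed point. Hence $c'$ is that node, again a contradiction. ∎

Both properties in Proposition 6.1 are preserved by base extension.

Fix a curve with these properties. For every group element $\gamma$ choose a finite partition of $S$ into reduced locally closed subschemes over which the fixed scheme $C^\gamma$ is flat. Let $S_1\to S$ be a base extension with $S_1$ toroidal and strict. Assume that the preimages of all the pieces are unions of strata, and that $C_1=C\times_SS_1$ is smooth over $S_1^\circ$.

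**6.2 Lemma.** *Let a $p$-element $\sigma$ fix pointwise a stratum $T'\subset S_1$ of characteristic $p$. Then a stratum $T\subset C_1$ above $T'$ is either fixed pointwise or has no fixed point.*

**Proof.** Let $c\in T$ be a fixed closed point. Then $\sigma T=T$.

If $c$ is special, $T$ is connected and étale over $T'$. So $\sigma$ is the identity on $T$.

Otherwise $T$ is irreducible of dimension $\dim T'+1$, and it is open in the preimage of $T'$. The fixed locus above $T'$ is the support of $C^\gamma\times_ST'$, where $\gamma$ is the image of $\sigma$. This scheme is flat over $T'$, and by (N) its fibre has dimension one at $c$. So it has dimension $\dim T'+1$ at $c$, and it contains $T$. ∎

**6.3 Proposition.** *Let $\sigma$ be a $p$-element which is non-trivial and divisorial on $S_1$. Put $\mathfrak a=I_{S_1}(\sigma)\mathcal O_{C_1}$. Every fixed closed point of $C_1$ has an étale neighbourhood with a function $\delta$, ideals $\mathfrak p_1,\dots,\mathfrak p_r$ generated by monomials, and an integer $e\geq1$, such that*
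$$
I_{C_1}(\sigma)=\mathfrak a+(\delta),\qquad(\mathfrak p_1\cdots\mathfrak p_r)^e\subset\mathfrak a,\qquad\delta\equiv m_i\pmod{\mathfrak p_i},\tag{1}
$$
*where each $m_i$ is zero or a monomial.*

**Proof.** It suffices to work in the henselian local ring. Take $\delta=\sigma z/z-1$ as in Lemma 3.1, and let the $\mathfrak p_i$ be the minimal primes of $\mathfrak a$. This gives the first two relations.

By Lemma 1.2(3), each $\mathfrak p_i$ defines a branch of the closure of a stratum $T$, and $T$ lies above a fixed stratum of characteristic $p$. In particular $\mathfrak p_i$ is generated by monomials.

By Lemma 1.2(2), the zeros of $\delta$ on this branch are the fixed points of $\sigma$. By Lemma 6.2, $\delta$ vanishes either everywhere or nowhere on $T$. Hence $\delta\bmod\mathfrak p_i$ is zero or a monomial, and monomials lift. ∎

## 7. Approximate roots

In (1), the function $\delta$ is a monomial only up to errors in the ideals $\mathfrak p_i$. We now make these errors negligible.

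**7.1 Proposition.** *Let a group act strictly on a regular $B$-variety $S^+$ with simple normal crossing boundary. Assume that $I_{S^+}(\sigma)$ is locally generated by a monomial whenever $\sigma$ acts non-trivially. For every $N\ge1$ there is a finite separable extension $F$ of $k(S^+)$ with the following property.*

*Let $S_2\to S^+$ be a base extension and a morphism of strict toroidal pairs, with $F\subset k(S_2)$. Let $\sigma$ act on $S_2$, non-trivially on $S^+$. Then*
$$I_{S^+}(\sigma)\mathcal O_T\subset I_{S_2}(\sigma)^N\mathcal O_T$$
*for every normal $B$-variety $T$ dominating $S_2$ on which $I_{S_2}(\sigma)$ becomes invertible.*

**Proof.** We treat one automorphism of $S^+$ at a time and take the compositum of the resulting fields. Put $\mathfrak a=I_{S^+}(\sigma)$. By Lemma 1.2(3) there is $c\ge1$ with $p^c\in\mathfrak a$. Choose $m$ with $2^{m-c}\ge N$, and put $q=p^m$.

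Cover the zero set of $\mathfrak a$ by finitely many open sets. On each of them we require a monomial $z$ such that $\sigma z/z-1$ generates $\mathfrak a$, and a non-zero section $\varepsilon$ of $\mathfrak a^2$. Let $F$ be obtained by adjoining, for each of these open sets, a root of the separable equation
$$w^q=z(1+\varepsilon w).\tag{2}$$

Put $\mathfrak c=I_{S_2}(\sigma)$, and consider a closed point of $S_2$ at which $\mathfrak c$ vanishes. Its image lies in the zero set of $\mathfrak a$, hence in one of the chosen open sets. At this point $w$ is regular, by normality, and $1+\varepsilon w$ is a unit. So $w$ is a monomial by (2).

Consequently $u=\sigma w/w$ satisfies $u-1\in\mathfrak c$. Moreover,
$$u^q=\frac{\sigma z}{z}\cdot\frac{1+\sigma(\varepsilon w)}{1+\varepsilon w}\equiv\frac{\sigma z}z\pmod{\mathfrak a^2},$$
so $u^q-1$ generates the pullback of $\mathfrak a$.

Since $T$ is normal, it suffices to prove $v(\mathfrak a)\ge Nv(\mathfrak c)$ for each prime divisor $v$ of $T$ with $v(\mathfrak c)>0$. Put $x_i=v(u^{p^i}-1)$. Then $x_0\ge v(\mathfrak c)$ and $x_m=v(\mathfrak a)$.

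In the geometric case $x_m=qx_0$, and we are done.

In the arithmetic case the binomial formula gives
$$x_{i+1}\ge x_i+\min(x_i,v(p)),$$
while $x_m\le c\,v(p)$. If $x_i\ge v(p)$, then $x_m\ge(m-i+1)v(p)$, so $i>m-c$. Hence $x_{i+1}\ge2x_i$ for all $i\le m-c$. It follows that $x_m\ge2^{m-c}x_0\ge Nv(\mathfrak c)$. ∎

The conclusion persists under all further base extensions. This allows us to apply the induction hypothesis a second time, after $N$ has been fixed.

## 8. Proof of main theorem

We prove Proposition 4.2 by induction on $n$. For $n=0$ take the normalization of $W$. Let $n\ge1$. The proof has four steps.

**1. The curve.** The members of $\mathcal Z$ are Boolean combinations of finitely many proper closed subsets. Blow up these subsets and their conjugates, and normalize. They then become supports of Cartier divisors.

Apply Proposition 5.1, with $Z$ containing these divisors and the locus where $\Gamma$ does not act freely. By Theorem 3.2 and Proposition 6.1 we obtain an equivariant pointed nodal curve $(C,\Sigma)\to S$, without inversions and satisfying (N), together with an equivariant morphism $C\to W$. Here $S$ has relative dimension $n-1$, we have $k(C)=k(W)k(S)$, and all points of the generic fibre with centre in $Z$ are marked.

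Choose a dense open subset $S^*\subset S$ on which $h=(h_1,\dots,h_{n-1})$ is defined and quasi-finite. Shrink it so that, over $S^*$, the curve $C$ is smooth, the morphism $C\to W\times_BS$ is finite, and the preimage of $Z$ lies in $\Sigma$.

**2. The base.** Apply the induction hypothesis to $S$, with the family consisting of $S^*$ and the pieces of the partitions chosen before Lemma 6.2. We obtain a tower with top $S_1$. Put $C_1=C\times_SS_1$.

For each $p$-element acting non-trivially on $S_1$, cover the zero set of its logarithmic fixed ideal on $C_1$ by finitely many neighbourhoods as in Proposition 6.3. Let $N$ be at least as large as all the products $re$ that occur.

Let $S^+\to S_1$ be an equivariant regular toroidal modification on which all the ideals $I(\sigma)$ of non-trivial elements are invertible. Let $F$ be the field given by Proposition 7.1 for $S^+$ and $N$. Normalize $S^+$ in the Galois closure of $F$ over the field of invariants. Apply the induction hypothesis to this normalization and to the preimage of the boundary. We obtain a tower with top $S_2$.

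Put
$$Y_n=C\times_SS_2=C_1\times_{S_1}S_2,\qquad G=\operatorname{Gal}\bigl(k(W)k(S_2)/k(W)^\Gamma\bigr).$$
Placing $Y_n$ above the tower of $S_2$, we get a $G$-tower.

**3. Properties (a) and (b).** The set $Y_n^\circ$ maps to $S_2^\circ$ and to $W\smallsetminus Z$. So an element in the inertia group of one of its points acts trivially on both $k(S_2)$ and $k(W)$, and is therefore trivial. The same argument shows that the action on $C_1^\circ$ is free.

A point of $W\smallsetminus Z$ determines the value of $h$. By the choice of $S^*$ and the quasi-finiteness of $S_2^\circ\to S^*$, it has only finitely many preimages in $Y_n^\circ$. This proves (a).

The local equations of the divisors of step 1 are invertible on $Y_n^\circ$, so they are monomials. This proves (b).

**4. Property (c).** Let $\sigma\ne1$. Denote by $\mathfrak a,\mathfrak b,\mathfrak c$ the pullbacks of $I_{S_1}(\sigma)$, $I_{C_1}(\sigma)$, $I_{S_2}(\sigma)$ to $Y_n$ and to its toroidal modifications. By Lemma 3.1,
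$$I_{Y_n}(\sigma)=\mathfrak b+\mathfrak c .$$
Either $\mathfrak c=0$, or by induction $\mathfrak c$ is locally generated by a monomial after a toroidal modification. We make this modification.

*Suppose that $\sigma$ is trivial on $S_1$.* If it is also trivial on $C_1$, then $\mathfrak b=0$. Otherwise $\mathfrak b$ is locally principal by Lemma 3.1 and trivial on $C_1^\circ$, so it is locally generated by a monomial. The ideals $\mathfrak b$ and $\mathfrak c$ are not both zero, and Lemma 1.1 shows that $\sigma$ is divisorial.

*Suppose that $\sigma$ does not act on $C_1$ as a $p$-element.* Then some power $\rho$ of $\sigma$ acts on $C_1$ non-trivially, with order prime to $p$. If $\rho$ is non-trivial on $S_1$, it is divisorial on $S_1$. Otherwise it is divisorial on $C_1$, as we have just seen. In both cases Lemma 1.2(3) shows that $I_{C_1}(\rho)$ is the unit ideal. By Lemma 1.2(1), so is $\mathfrak b$.

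*In the remaining case* Proposition 6.3 applies. By Lemma 1.1 there is an equivariant toroidal modification on which the following monomials are locally totally ordered: the generators of the $\mathfrak p_i$, the non-zero $m_i$, and a generator of $\mathfrak c$.

Consider the henselian local ring at a closed point where $\mathfrak b+\mathfrak c$ vanishes. The relations (1) hold in this ring, and the ideals $\mathfrak p_i$ have become principal and totally ordered. Let $\mathfrak p_1$ be the smallest. By (1) and Proposition 7.1,
$$\mathfrak p_1^N\subset(\mathfrak p_1\cdots\mathfrak p_r)^e\subset\mathfrak a\subset\mathfrak c^N .$$
The ring is normal and both $\mathfrak p_1$ and $\mathfrak c$ are principal, so $\mathfrak p_1\subset\mathfrak c$. Hence
$$\mathfrak b+\mathfrak c=\mathfrak a+(\delta)+\mathfrak c=(m_1)+\mathfrak c .$$
By the total ordering, this ideal is generated by one monomial.

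This proves Proposition 4.2, and with it Theorem 4.1. ∎

## 9. Euler–Poincaré characteristics and conductors

Fix a prime $\ell\ne p$. Cohomology has coefficients in $\overline{\mathbb Q}_\ell$, and traces on cohomology are alternating sums.

### Chains

Let $\sigma$ be a $p$-element acting on a tower. Let $E$ be a $\sigma$-stable component of the normalization of a closed fibre of $Y_j\to Y_{j-1}$. Denote by $E^\circ$ the complement of the points lying above special points. We attach weights to some points of $E$ as follows.

* If $\sigma$ is non-trivial on $E$, each fixed point $e\notin E^\circ$ gets the weight $h_e(\sigma)$. Each fixed point $e\in E^\circ$ gets the weight $h_e(\sigma)+1$. By (N), points of the second kind do not occur in the towers of section 8.
* If $\sigma$ is trivial on $E$, one arbitrarily chosen point of $E^\circ$ gets the weight $\chi_c(E^\circ)$.

Let $y_0$ be the closed point of $Y_0$. A *chain* is a sequence $(e_1,\dots,e_n)$ in which $e_j$ is a weighted point on the normalized fibre above $y_{j-1}$, and $y_j\in Y_j$ denotes the image of $e_j$. Put
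$$\Lambda(\sigma)=\sum_{\text{chains}}\ \prod_{j=1}^n\operatorname{weight}(e_j).\tag{3}$$

For the induction we allow *generalized towers* over $k$. In these, the schemes and the fibres may be disconnected, and some steps may be finite étale. At an étale step a chain passes through any fixed point, with weight 1.

**9.1 Proposition.** *Let $\sigma$ be a $p$-element acting on a generalized tower over $k$ with top $Y$. Let $\mathcal G$ be a $\langle\sigma\rangle$-equivariant local system with finite monodromy on the whole of $Y$. Then*
$$
\operatorname{Tr}(\sigma\,|\,H_c^*(Y^\circ,\mathcal G))=\operatorname{Tr}(\sigma\,|\,H^*(Y^\circ,\mathcal G))=\sum_{\text{chains}}\operatorname{tr}(\sigma|\mathcal G_{y})\prod_j\operatorname{weight}(e_j),
$$
*where $y$ is the last point of the chain.*

**Proof.** The sum does not change when $(\sigma,\mathcal G)$ is replaced by $(\sigma^{-1},\mathcal G^\vee)$. By Poincaré duality it is therefore enough to treat $H^*$.

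We use induction on $\dim Y$, the case of dimension zero being clear. We may assume that $Y_1=E$ is a connected smooth curve. Let $f:Y^\circ\to E^\circ$ be the projection, and put $\mathcal K=Rf_*\mathcal G$.

The morphism $Y\to E$ is proper, log smooth and saturated. By Nakayama's computation of nearby cycles [Na], the cohomology sheaves of $\mathcal K$ are lisse and tame. Moreover, for $e\in E$ the nearby stalk $\mathcal K_e$ is the abutment of a functorial spectral sequence with terms
$$H^a\bigl(Y_e,\ \mathcal G\otimes{\textstyle\bigwedge^b}\mathcal N(-b)\bigr),\qquad\mathcal N_y=M_y^{\rm gp}/M_e^{\rm gp}.\tag{4}$$

The equivariant Grothendieck–Ogg–Shafarevich formula for tame coefficients (see [Il]) reads
$$\operatorname{Tr}(\sigma\,|\,H^*(E^\circ,\mathcal K))=\sum_e\operatorname{weight}(e)\operatorname{Tr}(\sigma|\mathcal K_e).\tag{5}$$
At a boundary point, $\sigma$ acts here through its lifting of $p$-power order to the maximal tame extension. It remains to compute the trace on (4).

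For a set $J$ of curve steps above the first, let $T_J\subset Y_e$ consist of the points that are special exactly at the steps in $J$. Then $T_J$ is the open part of a generalized tower $\overline T_J$ of smaller dimension, constructed step by step. Call a node *persistent* if it lies on a component of the relative singular locus dominating a component of the base constructed so far. This base is normal, so the persistent nodes form a finite étale scheme over it.

* At a step in $J$, take the scheme of persistent nodes and marked points.
* At a curve step outside $J$, normalize along the persistent nodes and mark their preimages.

On $T_J$ the sheaf $\mathcal N$ is an iterated extension of $|J|$ local systems of rank one. The factor belonging to a marked point is constant. The factor belonging to a node is the sign character of its two branches. All these factors extend to $\overline T_J$. Since there are no inversions, $\sigma$ acts trivially on their stalks at fixed points.

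By induction, the contribution of $T_J$ to the trace is therefore a sum over chains multiplied by $\sum_b(-1)^b\binom{|J|}b$. It vanishes unless $J=\emptyset$. The chains of $\overline T_\emptyset$ are exactly the continuations of $e$ to a chain of $Y$. Substituting in (5) finishes the proof. ∎

### The formulas

Let $Y,D,V,U,G$ be as in Theorem 4.1. Let $M$ be a representation of $G$ over $\overline{\mathbb Q}_\ell$, regarded as a sheaf on $U$. Write $G_p$ for the set of $p$-elements of $G$, including $1$.

In the arithmetic case let $K_0$ be the function field of $B$, and assume that it is algebraically closed in $K$. Let $K_0'$ be the function field of $Y_0$. Let $\operatorname{sw}$ be the Swan character of $K_0'/K_0$, pulled back to $G$.

**9.2 Theorem.** *In the geometric case,*
$$\chi_c(U,M)=\frac1{|G|}\sum_{\sigma\in G_p}\Lambda(\sigma)\operatorname{tr}(\sigma|M),$$
*and for $\sigma\in G_p$, $\sigma\ne1$, we have*
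$$\Lambda(\sigma)=\int_Yc\bigl(T_Y(-\log D)\bigr)\frac{D_\sigma}{1+D_\sigma}.$$
*In the arithmetic case,*
$$\sum_i(-1)^i\operatorname{Sw}H^i_c(U_{\overline K_0},M)=\frac1{|G|}\sum_{\sigma\in G_p}\operatorname{sw}(\sigma)\,\Lambda(\sigma)\operatorname{tr}(\sigma|M).$$
*In view of* (3), *the answer to Question 2.3 is affirmative.*

**Proof.** *Geometric case.* We have $H_c^*(U,M)=(H_c^*(V)\otimes M)^G$. If $\sigma\notin G_p$, the part of $\sigma$ of order prime to $p$ has no fixed point on $V$. So the trace of $\sigma$ on $H_c^*(V)$ is zero by [DL, Theorem 3.2]. If $\sigma\in G_p$, the trace is $\Lambda(\sigma)$ by Proposition 9.1. This gives the first formula.

By the logarithmic Lefschetz formula [KS, Theorem 2.3.4 and §3.4], the trace of $\sigma$ on $H_c^*(V)$ is the intersection number of the logarithmic graph of $\sigma$ with the logarithmic diagonal. This number is the degree of $c(T_Y(-\log D))\cap s(Z_\sigma,Y)$, where $Z_\sigma$ is the scheme defined by $I_Y(\sigma)$ and $s$ denotes the Segre class. By Theorem 4.1, $Z_\sigma$ is the divisor $D_\sigma$. Its Segre class is $D_\sigma/(1+D_\sigma)$, which gives the second formula.

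*Arithmetic case.* Put $\overline V=V\otimes_{K_0'}\overline K_0$. The pairs $(\sigma,\tau)\in G\times\operatorname{Gal}(\overline K_0/K_0)$ that agree on $K_0'$ act on $\overline V$.

The spectral sequence (4) is available for $Y_n\to Y_0$, and it computes $H^*(\overline V)$. The group $\operatorname{Gal}(\overline K_0/K_0')$ acts trivially on its terms. Hence the wild inertia of $K_0'$ acts trivially on cohomology, and the trace of $(\sigma,\tau)$ depends only on $\sigma$.

For $\sigma\in G_p$, the computation of the trace on (4) given above shows that this trace is $\Lambda(\sigma)$. By duality the same holds on $H_c^*(\overline V)$.

If $\tau$ is wild and $\sigma\notin G_p$, the trace is zero. Indeed, it is independent of $\ell$ [Vi, §4]. It vanishes when $\ell$ divides the order of $\sigma$, because a free action gives a perfect complex over $\mathbb Z_\ell[G]$.

Let $G'$ be the kernel of $G\to\operatorname{Gal}(K_0'/K_0)$. For wild $\tau$ we obtain
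$$\operatorname{Tr}(\tau\,|\,H_c^*(U_{\overline K_0},M))=\frac1{|G'|}\sum_{\sigma\in G_p,\ \sigma|_{K_0'}=\tau|_{K_0'}}\Lambda(\sigma)\operatorname{tr}(\sigma|M).$$
Pairing this with the Swan character of $K_0'/K_0$ gives the last formula. ∎

The formula of the introduction follows by subtracting $\dim M$ times the formula for the trivial representation.

*9.2.1 Remark.* Euler–Poincaré characteristics with compact support are additive. So Theorem 9.2, applied successively to the strata of a suitable partition, computes them for every constructible sheaf with finite monodromy on any variety over $k$.

*9.2.2 Remark.* Guignard [Gu] obtained local terms in higher dimension by iterating vanishing cycles and refined Artin conductors. Formula (3) is an iteration of the same kind. On a tower of nodal curves the cohomological terms cancel, and only jumps and Euler characteristics of curves remain.
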